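\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\BiS}{\textnormal{\textsc{BiSperner}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\bM}{\mathsf M}
\newcommand{\bD}{\mathsf D}
\newcommand{\bC}{\mathsf C}
\newcommand{\bN}{\mathsf N}
\newcommand{\bF}{\mathsf F}
\newcommand{\tO}{\widetilde O}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\title{One Exceptional Count Suffices for PPAD-Hardness\\
in Two-Strategy Anonymous Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

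\begin{document}
\maketitle

\begin{abstract}
Liu proved that finding a $2^{-n^c}$-approximate Nash equilibrium of an
$n$-player two-strategy anonymous game is $\PPAD$-complete. In Liu's games one
strategy pays $1/2$ and, apart from two unrestricted players, the other departs
from a constant at no more than five opponent counts. We lower five to one, and
the two remaining players need only six. One is optimal, since zero gives a
polynomial-time problem. We also prove $\PPAD$-completeness when every payoff
function of every player departs from a constant at no more than one count.
The reduction makes a chain of players iterate invertible maps of the plane,
and uses these maps to evaluate Boolean circuits.
\end{abstract}

\section{Introduction}

A person deciding whether to join a collective project often cares about a
single event: that her participation is decisive. Suppose she pays $c_i$ to
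contribute and gains one unit if at least $k_i+1$ people contribute. Then
contributing is worthwhile precisely when the probability that exactly $k_i$
others contribute exceeds $c_i$. This is the incentive in the threshold public
goods model of Palfrey and Rosenthal~\cite{PR84}.

Such players form a very simple \emph{anonymous game}, that is, a game whose
payoffs depend on the opponents only through the number choosing each strategy.
Chen, Durfee, and Orfanou~\cite{CDO15} showed that high-precision equilibria of
anonymous games are $\PPAD$-complete with seven strategies. Liu~\cite{Liu26}
reached two strategies, with sparse payoff tables. A typical player in Liu's
game compares the probabilities of up to five counts, which lets her read the
inputs of a gate and enforce its equation.

A player who watches one count can only compare one probability with a
constant. We show that such players can nevertheless carry out the entire
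computation. Ten further table entries in the whole game then suffice for
hardness.

\subsection{Our Results}

Payoffs are rational numbers in $[0,1]$, listed explicitly. A payoff function
has \emph{at most $r$ exceptional counts} if it is constant outside some set of
$r$ opponent counts.

\begin{theorem}[One Count for All but Two Players]\label{thm:main}
Fix a rational $c>0$. Finding a $2^{-n^c}$-approximate Nash equilibrium is
$\PPAD$-complete for $n$-player two-strategy anonymous games of the following
form. Strategy $0$ pays $1/2$ to everyone. Strategy $1$ has at most six
exceptional counts for two players, and at most one for every other player.
\end{theorem}

Theorem~1.1 of~\cite{Liu26} is this statement with five in place of one and
with no bound for the two players. Distributing the same entries differently
gives sparsity bounds that hold for all players.

\begin{theorem}[One Count in Every Payoff Function]\label{thm:all}
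The same problem is $\PPAD$-complete under either of the following restrictions.
\begin{enumerate}
\item[(a)] Every payoff function of every player has at most one exceptional
count, and strategy $0$ pays $1/2$ to all but ten players.
\item[(b)] Strategy $0$ pays $1/2$ to everyone. Strategy $1$ has at most two
exceptional counts for ten players, and at most one for the others.
\end{enumerate}
\end{theorem}

The bound of one in Theorems~\ref{thm:main} and~\ref{thm:all}(a) cannot be
lowered unless $\PPAD$ has polynomial-time algorithms.

\begin{proposition}\label{prop:zero}
If all but two players have constant payoff functions, an exact equilibrium
can be found in polynomial time.
\end{proposition}

Table~\ref{tab:results} compares these statements. We do not settle its last
row, in which the ten further entries are also removed.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
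Typical Player & Other Players & Complexity\\
\midrule
$(0,5)$ & two with $(0,n)$ & $\PPAD$-complete~\cite{Liu26}\\
$(0,1)$ & two with $(0,6)$ & $\PPAD$-complete (Theorem~\ref{thm:main})\\
$(0,1)$ & ten with $(1,1)$, or ten with $(0,2)$ & $\PPAD$-complete (Theorem~\ref{thm:all})\\
$(0,0)$ & two unrestricted & Polynomial time (Proposition~\ref{prop:zero})\\
$(0,1)$ & none & Open\\
\bottomrule
\end{tabular}
\caption{Two-Strategy Games at Accuracy $2^{-n^c}$. Each pair bounds the
numbers of exceptional counts of strategies $0$ and $1$.}
\label{tab:results}
\end{table}

\paragraph{Proof Techniques.}
We arrange the players in a chain with rapidly decreasing probabilities.
At a cut in the chain, the relevant information is a point in the plane: the
product of the probabilities before the cut and the sum of those after it.
Blocks of at most three one-count players apply explicit maps to this point.
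Compositions of these maps can evaluate any Boolean circuit on the digits of
the point and then restore it. The ten further entries return the circuit's
answers to the start of the chain, so that an equilibrium solves a
two-dimensional fixed-point problem.

Most of the game analysis concerns unintended equilibria, in which players drop
out or exchange places. We exclude them by counting active players and by using
the concavity of the logarithms of products of sorted probabilities.

\subsection{Related Work}

\paragraph{Approximation Algorithms.}
With a fixed number of strategies, anonymous games have approximation
schemes~\cite{DP15} whose running time can be made quasipolynomial in
$1/\eps$~\cite{DDKT16,DKS16}. Error $n^{-1+\alpha}$ is attainable in polynomial
time for each fixed $\alpha>0$~\cite{CDS17}. Cheng~\cite{Che26} showed that
fully polynomial schemes for all fixed numbers of strategies would put $\PPAD$
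in subexponential time, and describes a concurrent conditional lower bound of
Liu for three strategies. Those results concern accuracy, whereas ours concern
payoff structure.

\paragraph{Hardness of Nash Equilibria.}
Separated probability scales and population padding come from~\cite{CDO15}.
From~\cite{Liu26} we take the factoring estimate in Lemma~\ref{lem:factor} and
the idea of constraining supports through the number of active opponents that a
player needs. Mehta~\cite{Meh18} and Deligkas, Fearnley, and Savani~\cite{DFS20}
used planar fixed-point problems at exponential precision for other restricted
games. Sampling nearby points to tolerate faulty digit extraction is due
to~\cite{DGP09,CDT09}.

\paragraph{Computation by Planar Maps.}
Storing two stacks in the coordinates of a point goes back to
Moore~\cite{Moo90}. Restoring the input by running a computation backward is
Bennett's method~\cite{Ben73}.

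\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and the source problem, and
Section~\ref{sec:overview} outlines the reduction. Section~\ref{sec:game}
constructs and analyzes the game. Section~\ref{sec:proofs} deduces the main
results. Appendix~\ref{app:planar} proves the statement about planar maps.

\section{Preliminaries}\label{sec:prelim}

Player $i$ receives $U_i(a,k)$ when she plays $a\in\{0,1\}$ and $k$ opponents
play $1$. In a mixed profile she plays $1$ with probability $p_i$,
independently of the others. She is \emph{active} if $p_i>0$. Let $K$ be the
number of players who play $1$, and $K_{-i}$ the number among the opponents of
$i$. We write $e_j$ for the $j$th elementary symmetric polynomial and $\clip_I$
for projection onto an interval $I$.

\begin{lemma}[Factoring, cf.\ {\cite[Lemma A.1]{Liu26}}]\label{lem:factor}
Let $A$ be a set of $k$ active opponents of $i$, and put $P=\prod_{a\in A}p_a$.
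Let $q$ list the probabilities of her other opponents. Suppose that
$e_1(q)\le\delta p_a$ for all $a\in A$, and let $\mu$ be the sum of all
probabilities. Then, for $j\ge0$,
\[
 (1-\mu)Pe_j(q)\le\Pr(K_{-i}=k+j)\le(1+\delta)^kPe_j(q).
\]
\end{lemma}
\begin{proof}
The probability lies between $(1-\mu)e_{k+j}(p_{-i})$ and $e_{k+j}(p_{-i})$.
Expand $e_{k+j}(p_{-i})=P\sum_re_r\bigl((1/p_a)_{a\in A}\bigr)e_{j+r}(q)$ and
use $e_{j+r}(q)\le e_j(q)e_1(q)^r$.
\end{proof}

\subsection{Complexity and Approximation}\label{sec:approx}

A profile is an \emph{$\eps$-approximate Nash equilibrium} ($\eps$-ANE) if no
deviation gains more than $\eps$. It is \emph{$\eps$-well-supported}
(an $\eps$-WSNE) if every strategy used with positive probability is within
$\eps$ of a best response. We use two facts from~\cite{CDO15} about
two-strategy anonymous games. Finding a $2^{-\poly(n)}$-ANE is in $\PPAD$.
An $\eps^2/(32n)$-ANE can be turned into an $\eps$-WSNE in polynomial time.

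\subsection{A Planar Fixed-Point Problem}

Our source is a two-bit form of Sperner's problem, as in~\cite{DSZ21}.

\begin{definition}[\BiS]
The input is a Boolean circuit computing
$\lambda=(\lambda_1,\lambda_2):\{0,\dots,R\}^2\to\{0,1\}^2$, with the boundary
rule that $\lambda_i(q)=1$ if $q_i=0$ and $\lambda_i(q)=0$ if $q_i=R$. The
output is a unit square on whose corners neither $\lambda_1$ nor $\lambda_2$ is
constant.
\end{definition}

\begin{lemma}\label{lem:source}
\BiS{} is $\PPAD$-hard.
\end{lemma}
\begin{proof}
Chen and Deng~\cite{CD09} proved the following problem $\PPAD$-complete. A
circuit colors a square grid with three colors, using color $1$ on the left
side, $2$ on the rest of the bottom side, and $0$ on the remaining boundary.
The task is to find a unit square with all three colors.

Replace colors $1,2,0$ by $(1,0),(0,1),(-1,-1)$ and interpolate bilinearly to
obtain a vector field $V$. On a grid $100$ times finer, let $\lambda_i$
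indicate $V_i>0$, except where the boundary rule prescribes it. At every grid
point, $\lambda_i=1$ implies $V_i\ge0$ and $\lambda_i=0$ implies $V_i\le0$.
Hence $\|V\|_\infty\le0.04$ on a solution square. A convex combination of two of
the three vectors has sup norm at least $1/3$, so the enclosing original square
has all three colors.
\end{proof}

Let $\nu\ge\log_2R$ be the size of the instance. By padding, we assume that
$\nu$ is sufficiently large. All asymptotic notation refers to $\nu\to\infty$.

\section{Overview of the Reduction}\label{sec:overview}

Call $U_i(1,k)-U_i(0,k)$ the \emph{gain} of player $i$. Up to a positive
scaling, an \emph{ordinary} player has gain $\mathbf 1[k=k_i]-c_i$. We call
$k_i$ her \emph{count} and $c_i$ her \emph{cost}.

\begin{theorem}[Quantitative Reduction]\label{thm:core}
From a \BiS{} instance one can construct in polynomial time a two-strategy
anonymous game and a rational $\eps_0\ge2^{-\poly(\nu)}$ such that every
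$\eps_0$-WSNE yields a solution in polynomial time. All gains are those of
ordinary players, except that ten entries are lowered. These entries can be
given either to ten different players or to two players, five each.
\end{theorem}

\paragraph{Players as Planar Maps.}
Suppose that players $1,\dots,k$ have much larger probabilities than all the
others. Let $P$ be the product of their probabilities and $T$ the sum of the
remaining ones. Consider a further player with count $k+1$ and probability $p$.
She sees her count with probability about $P(T-p)$. If her cost $c$ is much
smaller than $PT$, she must take almost all of $T$ and leave about $c/P$.
Thus she replaces $(P,T)$ by about $(PT,c/P)$.

In normalized logarithmic coordinates, this is the first of the following maps.
The other three come from blocks of two or three players:
\begin{align*}
 \bM(u,v)&=(u+v,\,-u), & \bD(u,v)&=(u+2v,\,-u-v),\\
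 \bC(u,v)&=(v,\,-u/2-v), &
 \bN_\theta(u,v)&=\bM^2\bigl(u,\ v+\ln(1-\theta e^{-u-v})\bigr).
\end{align*}
Direct calculation gives $\bM^3=\bD^2=-I$ and $\bC^8=I/16$. A \emph{word} in
these maps is applied from left to right.

\paragraph{Evaluating the Source Circuit.}
For $\xi\in[-1,2^\nu]^2$ and $j\in\{0,\dots,4\}$, define a real point $X^j$ and
a grid point $q^j$ by
\[
 X^j_i=100R(\xi_i+1)+\frac j5,\qquad
 q^j_i=\clip_{[0,R]}\bigl(\lfloor X^j_i\rfloor-310R\bigr)\qquad(i=1,2).
\]
The five points $q^j$ are corners of one unit square. Call $j$ \emph{good} if
both coordinates of $X^j$ are at distance at least $1/10$ from the integers.
Each coordinate excludes at most one index, so at least three indices are good.

\begin{proposition}[Planar Simulation]\label{prop:word}
One can compute in polynomial time integers $r,Q\le\poly(\nu)$ and a word $w$
in $\bM,\bD,\bC,\bN_\theta$ with ten marked prefixes $w_{ij}$, where
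$i\in\{1,2\}$ and $0\le j\le4$. Every parameter $\theta$ lies in $[e^{-Q},1]$
and can be approximated in polynomial time. For every $\xi\in[-1,2^\nu]^2$, the
trajectory of $16^{-r}(\xi_1-\xi_2,\xi_2)$ under $w$ has these properties.
\begin{enumerate}
\item[(i)] It stays in $[-Q,Q]^2$, and $\theta e^{-u-v}\le1/4$ whenever
$\bN_\theta$ is applied.
\item[(ii)] The value $o_{ij}$ of $e^u$ after $w_{ij}$ lies in $[0.99,2.01]$.
If $j$ is good, then $|o_{ij}-1-\lambda_i(q^j)|\le0.01$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:planar} and does not involve games.

\paragraph{Closing the Loop.}
The ten lowered entries will enforce
\begin{equation}\label{eq:loop}
 e^{\xi_i}=1+\sum_{j=0}^4o_{ij}+o(1)\qquad(i=1,2).
\end{equation}

\begin{lemma}\label{lem:loop}
If \eqref{eq:loop} holds, a unit square containing $q^0,\dots,q^4$ is a solution.
\end{lemma}
\begin{proof}
Suppose that $\lambda_i(q^j)=1$ for all good $j$. Then
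$e^{\xi_i}\ge8.95-o(1)$, so $\xi_i>2.15$ and every $q^j_i$ equals $R$. This
contradicts the boundary rule. If instead $\lambda_i(q^j)=0$ for all good $j$,
then $e^{\xi_i}\le8.05+o(1)$. Now $\xi_i<2.09$ and every $q^j_i$ equals $0$,
which again contradicts the rule.
\end{proof}

\section{PPAD-Hardness with One Exceptional Count}\label{sec:game}

This section proves Theorem~\ref{thm:core}. We first use real, unscaled gains,
and round and scale them at the end.

\subsection{Players and Payoffs}

The game has one \emph{starter}, two \emph{reserve players}, and \emph{chain
players} $1,\dots,n-3$. The chain is divided into consecutive \emph{blocks} of
the types in Table~\ref{tab:blocks}. A \emph{cut} is either $0$ or the last
index of a block.

Each cut $k$ has reference values $\Pi_k$ and $H_k$. In the block that follows
it, a player listed as $(j,\gamma)$ has count $k+j$ and cost
$\gamma\Pi_kH_k^j$. If the block has $d$ players, then
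$\Pi_{k+d}=\kappa\Pi_kH_k^d$ and $H_{k+d}=\kappa'H_k$. Every chain player $i$
has count at least $i$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Block & Players $(j,\gamma)$ & $\kappa$ & $\kappa'$\\
\midrule
$\bM$ or $\bF$ & $(1,\tau)$ & $1$ & $\tau$\\
$\bN_\theta$ & $(1,\theta),\ (2,\tau)$ & $\theta$ & $\tau$\\
$\bD$ & $(2,\tau^3),\ (2,\tau^3)$ & $1/4$ & $2\tau^3$\\
$\bC$ & $(2,\tau^6),\ (3,\tau^7),\ (3,\tau^7)$ & $\tau^6$ & $\tau^4$\\
\bottomrule
\end{tabular}
\caption{Blocks with Separation Parameter $\tau$.}
\label{tab:blocks}
\end{table}

\paragraph{The Chain.}
The blocks form three consecutive parts.
\begin{enumerate}
\item The \emph{opening} is $\bM^{52}$.
\item The \emph{first stage} is
$\bC^{8\nu}\,(\bF\bM^5)^5\,\bM^2\,(\bF\bM^5)^5\,\bC^{8r}$.
\item The \emph{second stage} is $\bM^{6(\ell+Q)}\,w$, where $\ell$ is the cut
that ends the first stage.
\end{enumerate}
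Within both stages, each $\bC$ or $\bD$ block is understood to be followed by
six additional $\bM$ blocks. Their maps compose to the identity. Their first
two players are the \emph{guards} of the block. This determines
$n=\poly(\nu)$, with $n>6Q$ and $n>\nu$. The marked prefixes of $w$ end at cuts
$m_{ij}\ge7\ell$.

Put $\Gamma=n^{52}$, $t=e^{-\Gamma}$, $\Pi_0=1$, and $H_0=t$. Each block has
$\tau=e^{-g}$, with the following \emph{exponent} $g$.
\begin{itemize}
\item The first $51$ opening blocks have $g=n$, and the last has $g=\Gamma$.
\item The ten $\bF$ blocks have $g=n^{48},n^{44},\dots,n^{12}$, in this order.
\item The other first-stage blocks have $g=n^8$.
\item The second-stage blocks have $g=n^2$.
\end{itemize}
The starter has count $0$ and cost $1-t$. Each reserve player has count $52$
and cost $\Pi_{52}/2$.

For a cut $k$, define the affine function $L_k(m)=\ln\Pi_k+(m-k)\ln H_k$.
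Suppose that all blocks after a cut $k\ge52$ have exponent at most $g$. Each of
them lowers $\ln H$ by at most $4g$, and has $\kappa,\gamma\in[e^{-7g},1]$.
Hence, for every later chain player $i$ and every later cut $m$,
\begin{equation}\label{eq:line}
 0\le L_k(k_i)-\ln c_i\le5n^2g,\qquad 0\le L_k(m)-\ln\Pi_m\le5n^2g.
\end{equation}

\paragraph{Payoff Functions.}
All players outside the $\bF$ blocks are ordinary. The $\bF$ players form two
groups of five. Distribute the cuts $m_{i0},\dots,m_{i4}$ arbitrarily among the
players of group $i$, for example one to each or all to the first. An $\bF$
player $a$ who receives the set $\mathcal P_a$ has gain
\begin{equation}\label{eq:gain}
 \mathbf 1[k=a]-c_a-\sum_{m\in\mathcal P_a}
 \frac{c_aH_{a-1}}{\Pi_m}\,\mathbf 1[k=m-1].
\end{equation}

\subsection{Correctness of the Reduction}

Let $c_*\le t$ be the smallest cost, put $\eps=c_*^3$, and fix an $\eps$-WSNE.
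Write $\pi_i=\Pr(K_{-i}=k_i)$, and write the expected gain of $i$ as
$\pi_i-\hat c_i$. Thus $\hat c_i\ge c_i$, with equality for ordinary players,
and
\begin{equation}\label{eq:wsne}
 p_i>0\ \Longrightarrow\ \pi_i\ge\hat c_i-\eps,\qquad
 p_i<1\ \Longrightarrow\ \pi_i\le\hat c_i+\eps.
\end{equation}
For an $\bF$ player $a$, define
\begin{equation}\label{eq:rho}
 \rho_a=\sum_{m\in\mathcal P_a}\frac{p_a\Pr(K_{-a}=m-1)}{\Pi_m},
 \qquad\text{so that}\quad
 \hat c_a=c_a\Bigl(1+\frac{\rho_aH_{a-1}}{p_a}\Bigr)\ \text{ if }p_a>0.
\end{equation}

At a cut $k$, let $P_k=p_1\cdots p_k$, and let $T_k$ be the total probability of
all other players. The cut is \emph{separated} if $T_k>0$ and
$p_i\ge e^{n^2/2}T_k$ for all $i\le k$. Its \emph{state} is then
\[
 (u,v)=\bigl(\ln(P_k/\Pi_k),\ \ln(T_k/H_k)\bigr).
\]

\paragraph{Initial Support.}
The starter excludes the profile in which nobody is active. She is inactive in
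equilibrium, so the reserve players must make up the numbers.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item[(i)] The starter is inactive, and some reserve player is active.
\item[(ii)] If a player with count $k$ is active, then at most one chain player
with count at most $k$ is inactive.
\item[(iii)] At most three players have $p_i=1$, and at most six have $p_i>1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the starter has probability $p_0>0$. Then
$\prod_{i\ne0}(1-p_i)\ge1-t-\eps$, so the other probabilities sum to at most
$(1+o(1))t$. In particular $p_1<1$, and so
$p_0/2\le\pi_1\le2c_1=2e^{-n}t$. The starter therefore mixes, which gives
$T_0\sim t=H_0$.

Assume inductively that $k<52$, $T_k\sim H_k$, and $p_i\sim H_{i-1}$ for
$1\le i\le k$. Lemma~\ref{lem:factor} gives
$\pi_{k+1}=(1+o(1))\Pi_k(T_k-p_{k+1})$, while $c_{k+1}=\Pi_kH_{k+1}$. Since
$H_{k+1}=o(H_k)$, the upper inequality in \eqref{eq:wsne} forces
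$p_{k+1}\sim H_k$. Both inequalities now apply and give $T_{k+1}\sim H_{k+1}$.
At the end of this induction, a reserve player $i$ has
$\pi_i\sim\Pi_{52}=2c_i$ although $p_i<1$. This is a contradiction.

Thus the starter is inactive, and \eqref{eq:wsne} for her shows that somebody
is active. Let $k^*$ be the largest count of an active player. That player has
$\pi_i>0$, so at least $k^*+1$ players are active. At most $k^*$ chain players
have count at most $k^*$, and there are two reserve players. This proves (i)
and (ii).

By (i) and (ii), player $1$ or $2$ is active, so $\Pr(K\le3)\ge c_2/2$. Hence at
most three probabilities equal $1$. Sort the probabilities as
$p_{(1)}\ge p_{(2)}\ge\cdots$. A union bound gives
$\prod_{j>3}(1-p_{(j)})\ge2^{-n-1}c_2$. Suppose that seven probabilities exceed
$1/2$, and let $k\in\{3,4,5,6\}$. The event that exactly the $k$ most likely
opponents of player $k$ play $1$ shows that
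$\pi_k\ge2^{-n-7}c_2>2c_k$, because $c_k\le tc_2$. All four of these players
then have probability $1$, a contradiction.
\end{proof}

\paragraph{Bounds on Arbitrary Supports.}
Put $y_j=\ln p_{(j)}$ and $s_k=y_1+\dots+y_k$, allowing the value $-\infty$.
The sequence $(s_k)$ is concave, and $s_0=0$. The next two lemmas do not assume
that the players appear in their intended order.

\begin{lemma}\label{lem:rank}
For all $i$ and $m$ we have $p_i\Pr(K_{-i}=m-1)\le2^{n-1}e^{s_m}$. Moreover,
let player $i$ have count $k$.
\begin{enumerate}
\item[(i)] If she is active, then $s_k\ge\ln c_i-n$ and
$\ln p_i\le s_{k+1}-\ln c_i+n$.
\item[(ii)] If she is ordinary, $p_i<1$, $k\ge6$, and $s_k>\ln c_i+n$, then she
is among the first $k$ players in the sorted order, and
$\ln p_i\ge s_{k+1}-\ln c_i-n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A union bound over sets of opponents gives the first claim and
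$\pi_i\le2^{n-1}e^{s_k}$. Together with $\pi_i\ge c_i/2$, these imply (i).

For (ii), Lemma~\ref{lem:support}(iii) shows that $\pi_i$ is at least $2^{1-n}$
times the product of the $k$ largest probabilities of her opponents. That
product is $e^{s_{k+1}}/p_i$ if she is among the first $k$, and $e^{s_k}$
otherwise. Now use $\pi_i\le2c_i$.
\end{proof}

\begin{lemma}[Long Runs of Ordinary Players]\label{lem:run}
Let $L$ be affine and $E\ge n$. Let $a,h,b$ be integers with $0\le a\le h$,
$h\ge6$, and $b\ge3h+32$. Suppose that $s_a\ge L(a)-E$ and $s_b\ge L(b)-E$.
Suppose also that for each $h<k<b$ some ordinary player has count $k$ and cost
at most $e^{L(k)}$. Then $s_k\le L(k)+4E$ for $a\le k\le b$, and
$s_k\le L(k)+5nE$ for all $k\ge a$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the slope of $L$, and let $A$ be the maximum of the concave
sequence $d_k=s_k-L(k)$ on $[a,b]$. Suppose that $A>4E$. Averaging
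$y_{a+1},\dots,y_{a+10}$ gives $y_{a+10}\le\sigma+(A+E)/10$.

By concavity, $d_k\ge(A-E)/2>n$ on a real interval of length $(b-a)/2$. At
least $(b-a)/2-2$ integers $k$ have both $k$ and $k+1$ in this interval.
Discard those with $k\le h$, and the at most three whose player has
probability $1$. At least $(b+a)/2-h-6\ge a+10$ remain. By
Lemma~\ref{lem:rank}(ii), each of their players satisfies
\[
 \ln p_i\ge\sigma+\frac{A-3E}{2}>\sigma+\frac{A+E}{10}\ge y_{a+10}.
\]
Only $a+9$ players can do so. Hence $A\le4E$. Concavity now gives
$d_{k+1}-d_k\le5E$ for $k\ge b$, which proves the second bound.
\end{proof}

\begin{lemma}[The Opening]\label{lem:opening}
Cut $52$ is separated, its state is $O(n)$, and every probability is at most
$e^{-\Gamma+O(n)}$.
\end{lemma}
\begin{proof}
An active reserve player gives $s_{52}\ge-52\Gamma-O(n)$. Apply
Lemma~\ref{lem:run} with $L(k)=-\Gamma k$ and $(a,h,b)=(0,6,52)$. It gives
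$y_1\le-\Gamma+O(n)$, so $y_1,\dots,y_{52}$ all equal $-\Gamma\pm O(n)$.

Player $52$ has $\ln c_{52}=-53\Gamma-O(n)$. By Lemma~\ref{lem:rank}, she is
among the first $52$, and $s_{53}=\ln c_{52}+\ln p_{52}\pm n$. Therefore
\[
 y_{53}=-2\Gamma\pm O(n)=\ln H_{52}\pm O(n).
\]
By concavity, $s_m\le L_{52}(m)+O(n^2)$ for $m\ge52$. Lemma~\ref{lem:rank}(i)
and \eqref{eq:line} now give $\ln p_i\le-2\Gamma+O(n^{50})$ for the reserve
players and for all chain players $i>52$. The first $52$ players in the sorted
order are thus exactly the opening players. So $P_{52}=e^{s_{52}}$ and
$e^{y_{53}}\le T_{52}\le ne^{y_{53}}$.
\end{proof}

Call two ordinary players \emph{twins} if they have the same count and cost.

\begin{lemma}\label{lem:twins}
The probabilities of twins differ by at most $8c_*^2$.
\end{lemma}
\begin{proof}
Let twins $i,i'$ have count $k$, cost $c$, and $p_i>p_{i'}$. Let $q_m$ be the
probability that exactly $m$ of the other $n-2$ players play $1$. The total
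probability is $o(1)$, so $q_k\le q_{k-1}/2$. Since $i$ is active,
$c/2\le\pi_i\le q_{k-1}$. Thus
\[
 2\eps\ge\pi_{i'}-\pi_i=(p_i-p_{i'})(q_{k-1}-q_k)\ge(p_i-p_{i'})c/4.\qedhere
\]
\end{proof}

The $\bF$ players read counts far down the chain. We must bound what they see
before we know that the intervening blocks work.

\begin{lemma}[Bounded Feedback]\label{lem:feedback}
Let $a$ be an $\bF$ player whose block has parameter $\tau$. Then
$\rho_a\le e^{n^6}$. If $\hat c_a>c_a$, then every chain player $i>a$ has
$p_i\le\tau^{1/2}H_{a-1}$.
\end{lemma}
\begin{proof}
If $\hat c_a=c_a$, then $\rho_a=0$. Otherwise at least $7\ell-1$ players are
active, so some active chain player has count at least $7\ell-3$. By
Lemma~\ref{lem:support}(ii), at most one chain player with count at most
$4\ell+1$ is inactive.

Let $k\in\{a,\ell\}$, let $g$ be the largest exponent after cut $k$, and put
$E=6n^2g$. Players $k+1,k+2,4\ell,4\ell+1$ all belong to $\bM$ blocks. By
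Lemma~\ref{lem:rank}(i) and \eqref{eq:line}, we have $s_m\ge L_k(m)-E$ for some
$m\in\{k+1,k+2\}$ and for some $m\in\{4\ell,4\ell+1\}$. Apply
Lemma~\ref{lem:run} with these endpoints and $h=\ell+2$. Its ordinary players
are supplied by the $\bM$ blocks that begin the second stage. We obtain
\[
 s_m\le L_k(m)+30n^3g\qquad(m\ge k+2).
\]
For $k=\ell$ we have $g=n^2$. Lemma~\ref{lem:rank} and \eqref{eq:line} then
bound each term of $\rho_a$ by $e^{O(n^5)}$. For $k=a$, they give
$\ln p_i\le\ln H_a+O(n^3g)$ for every chain player $i>a$. This proves the last
claim, since $H_a=\tau H_{a-1}$ and $\ln(1/\tau)=n^4g$.
\end{proof}

\paragraph{The Action of One Block.}
For $\rho\ge0$, define
\[
 \bF_\rho(u,v)=\bM(u-\Delta,\,v+\Delta),\qquad \Delta=\ln(1+\rho e^{-v}).
\]
The map of an $\bF$ block with player $a$ is $\bF_{\rho_a}$. The word
$\bF_\rho\bM^5$ preserves $u+v$ and adds $\rho$ to $e^v$.

\begin{lemma}[Block Step]\label{lem:block}
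Let $k\ge52$ be a separated cut with state $(u,v)$. Assume that
$|u|,|v|\le n^7$ if the next block is in the first stage, and $|u|,|v|\le n$ if
it is in the second. For an $\bN_\theta$ block, assume also that
$\theta e^{-u-v}\le1/2$. Then the next cut is separated, and its state is
within $O(e^{-n^2/3})$ of the image of $(u,v)$ under the map of the block.
\end{lemma}
\begin{proof}
Write $\approx$ and $\lesssim$ for equality and inequality up to a factor
$1+O(e^{-n^2/3})$. Write $\tO(\tau^j)$ for a quantity at most $\tau^{j-o(1)}$.
Fixed powers of $n$, $e^u$, $e^v$, and $\theta$ are all $\tau^{\pm o(1)}$.

For each player outside $\{1,\dots,k\}$, put $z_i=p_i/H_k$. These numbers sum to
$e^v$. Suppose that such a player is ordinary, with count $k+j$ and cost
$\gamma\Pi_kH_k^j$. Lemma~\ref{lem:factor} and \eqref{eq:wsne} give
\begin{equation}\label{eq:local}
 e^ue_j(z_{-i})\lesssim\gamma,\qquad\text{and}\qquad
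 e^ue_j(z_{-i})\approx\gamma\ \text{ if she is active}.
\end{equation}
Since $H_k\ge c_*$, the $z$-values of twins differ by at most
$8c_*\le\tau^{100}$. Choose a \emph{leader}, meaning a player with the largest
$z_i$. Her value is at least $e^v/n$. Let $S$ be the sum of the $z_i$ outside
the block. The next state is
\begin{equation}\label{eq:next}
 \Bigl(u+\ln\frac{\prod_{i\in\text{block}}z_i}{\kappa},\ \ln\frac S{\kappa'}\Bigr).
\end{equation}

\step{Block $\bM$.}
Its player $a$ satisfies $e^v-z_a\lesssim\tau e^{-u}$. Hence she is active,
$z_a\approx e^v$, and $S\approx\tau e^{-u}$.

\step{Block $\bF$.}
If $\hat c_a=c_a$, the preceding case applies. Otherwise
Lemma~\ref{lem:feedback} shows that no later chain player is the leader. If a
reserve player were the leader, both reserve players would have value
$\tau^{\pm o(1)}$. This would violate \eqref{eq:local} for player $a+1$, who has
$j=2$ and $\gamma\le\tau$. So $a$ is the leader. By \eqref{eq:wsne} and
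\eqref{eq:rho}, $e^uS\approx\tau(1+\rho_a/z_a)$. This is $\tO(\tau)$, because
$\rho_a\le e^{n^6}$. Therefore $z_a\approx e^v$ and
$S\approx\tau e^{-u}(1+\rho_ae^{-v})$.

\step{Block $\bN_\theta$.}
Its first player $a$ satisfies $e^v-z_a\lesssim\theta e^{-u}\le e^v/2$. So she
is active, $e^v-z_a\approx\theta e^{-u}$, and $z_a\approx e^v-\theta e^{-u}$.
For the second player $b$, we have $z_aS\le e_2(z_{-b})\le z_aS+S^2$. Thus
$S=\tO(\tau)$ and $z_b\approx\theta e^{-u}$. She too is active, so
$S\approx\tau e^{-u}/z_a$.

\step{Block $\bD$.}
Let $a,a'$ be its players, and suppose that neither is the leader. Their two
inequalities show that all players except the leader have total value
$\tO(\tau^3)$. The leader therefore has no twin, so she is a chain player after
the block. Moreover, $e_3(z)=\tO(\tau^6)$ and $e_4(z)=\tO(\tau^9)$. Relative to
cut $k$, the guards have parameters $(j,\gamma)=(3,\tau^4/2)$ and $(4,\tau^8)$.
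Both are inactive by \eqref{eq:local}. The leader is active and has a larger
count than either guard, which contradicts Lemma~\ref{lem:support}(ii).

So $a$ or $a'$ is the leader, and $z_a\approx z_{a'}$. From
$z_{a'}S\le e_2(z_{-a})\le z_{a'}S+S^2$ we get $S=\tO(\tau^3)$. It follows that
$z_a\approx z_{a'}\approx e^v/2$ and $S\approx2\tau^3e^{-u-v}$.

\step{Block $\bC$.}
Let its players be $a,b,b'$, in order, and suppose that $a$ is not the leader.
By her inequality, all players except $a$ and the leader have total value
$\tO(\tau^6)$. Again the leader has no twin and is a chain player after the
block. Now $e_4(z)=\tO(\tau^{12})$ and $e_5(z)=\tO(\tau^{18})$. The guards have
parameters $(4,\tau^{11})$ and $(5,\tau^{16})$, so both are inactive. This is
the same contradiction.

Thus $a$ is the leader, and $e_2(z_{-a})\approx\tau^6e^{-u}$. The inequalities
of $b$ and $b'$ show that $e_2(z_{-a,-b})$ and $e_2(z_{-a,-b'})$ are
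$\tO(\tau^7)$. Every term of $e_2(z_{-a})$ other than $z_bz_{b'}$ occurs in one
of these two sums. Hence $z_b\approx z_{b'}\approx\tau^3e^{-u/2}$. Next,
$z_{b'}S\le e_2(z_{-a,-b})$ gives $S=\tO(\tau^4)$, so $z_a\approx e^v$. Finally,
$b$ is active and $e_3(z_{-b})\approx z_az_{b'}S$. This yields
$S\approx\tau^4e^{-u/2-v}$.

\smallskip
In each case, substitution in \eqref{eq:next} gives the stated map. Also
$S/z_i=\tO(\tau)$ for every player $i$ of the block, so the next cut is
separated.
\end{proof}

\paragraph{From Equilibria to Solutions.}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Define the \emph{ideal trajectory} by starting from the state at cut $52$ and
applying the block maps exactly, using the numbers $\rho_a$ of the given
equilibrium. By Lemmas~\ref{lem:opening} and~\ref{lem:feedback}, it has norm
$O(n^6)$ throughout the first stage.

After $\bC^{8\nu}$, the ideal state is $O(n16^{-\nu})=o(1)$. The first $\bF$
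group adds its values $\rho_a$ to $e^v$ and keeps $u+v=o(1)$. The word $\bM^2$
then sends $(u,v)$ to $(v,o(1))$. Let $(\xi_1-\xi_2,\xi_2)$ be the ideal state
after the second word $(\bF\bM^5)^5$. Since that word preserves $u+v$,
\begin{equation}\label{eq:xi}
 e^{\xi_i}=(1+o(1))\Bigl(1+\sum_{a\text{ in group }i}\rho_a\Bigr)\qquad(i=1,2).
\end{equation}
In particular $\xi\in[-1,2^\nu]^2$. The ideal trajectory enters $w$ at
$16^{-r}(\xi_1-\xi_2,\xi_2)$, so Proposition~\ref{prop:word} applies. Including
the additional $\bM$ blocks, the second stage stays within sup norm
$2Q<n/3$.

Each block map is $10$-Lipschitz in the sup norm. For $\bN_\theta$, this holds
on the half-plane $\theta e^{-u-v}\le1/2$. Induction using
Lemma~\ref{lem:block} therefore shows that every cut from $52$ onward is
separated, with state within $O(10^ne^{-n^2/3})$ of the ideal one. The bounds
on the ideal trajectory leave room for this error in all hypotheses of the
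lemma.

Now apply Lemma~\ref{lem:factor} to an $\bF$ player $a$, with
$A=\{1,\dots,m\}\setminus\{a\}$ and $j=0$. It gives
$p_a\Pr(K_{-a}=m-1)\sim P_m$ for $m\in\mathcal P_a$. The term of \eqref{eq:rho}
for $m_{ij}$ is thus $o_{ij}+o(1)$, and \eqref{eq:xi} becomes \eqref{eq:loop}.
By Lemma~\ref{lem:loop}, the point $\xi$ determines a solution. The actual
state, which we can compute from the profile, gives $\xi$ within $o(1/R)$. It
remains to test a constant number of unit squares.

All costs and coefficients in \eqref{eq:gain} lie between $2^{-\poly(\nu)}$ and
$2^{\poly(\nu)}$. Round them to positive rationals so that each gain changes by
at most $\eps/2$. This creates no new exceptional count. Choose an integer
$\Lambda\le2^{\poly(\nu)}$ bounding all gains and coefficients in absolute
value. Let strategy $0$ pay $1/2$, and let strategy $1$ pay $1/2$ plus the
rounded gain divided by $2\Lambda$. Any rational $\eps_0$ between
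$\eps/(8\Lambda)$ and $\eps/(4\Lambda)$ then ensures \eqref{eq:wsne}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
Membership was recalled in Section~\ref{sec:approx}. For hardness, combine
Lemma~\ref{lem:source} with Theorem~\ref{thm:core}. Giving five lowered entries
to each of two players yields the form in Theorem~\ref{thm:main}. Giving them
to ten different players yields Theorem~\ref{thm:all}(b). For part (a), realize
each of these ten entries by raising the payoff of strategy $0$ instead of
lowering that of strategy $1$. This leaves the gains unchanged.

To obtain the stated accuracy, pad the population as in~\cite{CDO15}. The new
players receive $1/2$ for strategy $0$ and $0$ for strategy $1$. Extend every
old payoff function by its constant value. Choose the new population
$n'=\poly(\nu)$ so that $2^{-(n')^c}\le\eps_0^2/(32n')$. A $2^{-(n')^c}$-ANE
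then yields an $\eps_0$-WSNE. All new players are inactive in it, so it
restricts to an $\eps_0$-WSNE of the original game.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Fix a weakly dominant strategy for each player with constant payoff functions.
The two remaining players face a $2\times2$ bimatrix game, which can be solved
exactly.
\end{proof}

\section{Open Problems}

Is the problem still $\PPAD$-hard when every player is ordinary? A positive
answer would give hardness for threshold public goods games with
player-specific thresholds and costs. In our chain, ordinary players pass
information only forward. The ten lowered entries provide the return path, and
we do not know how to replace them.

Our blocks realize their maps with exponentially small but nonzero error. The
reduction therefore does not show whether exact equilibria are
$\mathsf{FIXP}$-hard when each payoff function has boundedly many exceptional
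counts.

\appendix
\section{Details of the Planar Simulation}\label{app:planar}

We prove Proposition~\ref{prop:word}. A \emph{program} is a sequence of
operations on $(x,y)\in\mathbb R^2$ of three kinds:
\begin{itemize}
\item a \emph{shear} $(x,y)\mapsto(x,y+f(x))$, where $f$ is a polynomial;
\item a \emph{scaling} $(x,y)\mapsto(\alpha x,\beta y)$, where $\alpha\beta\ne0$;
\item a \emph{turn} $(x,y)\mapsto(-y,x)$.
\end{itemize}
All our programs have polynomial length and polynomial degrees. Their
coefficients, scaling factors, and reciprocal scaling factors are at most
$2^{\poly(\nu)}$ in absolute value and can be approximated in polynomial time.
Translations and invertible linear maps take constantly many operations, and
the inverse of a program is a program. A program is \emph{bounded on $\Omega$}
if all its trajectories from $\Omega$ stay in $[-10,10]^2$.

\subsection{From Programs to Words}

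Let $\phi=(1+\sqrt5)/2$, $\mathbf e_+=(1,\phi)$, and $\mathbf e_-=(-\phi,1)$.

\begin{lemma}\label{lem:simulate}
Given a program bounded on $\Omega$ with some marked times, one can compute
$r_0,Q\le\poly(\nu)$ and a word with corresponding marked prefixes, such that
the following holds. Its parameters $\theta$ lie in $[e^{-Q},1]$. For
$(x,y)\in\Omega$, the trajectory of $16^{-r_0}(x\mathbf e_++y\mathbf e_-)$
satisfies Proposition~\ref{prop:word}(i). After each marked prefix, $u$ is
within $10^{-3}$ of the program's first coordinate at the marked time.
\end{lemma}
\begin{proof}
The composition $\bM^3\circ\bD\circ\bM$ is $(u,v)\mapsto(u-v,v)$. Together with
$\bM$, it generates $\mathrm{SL}_2(\mathbb Z)$. Since $\bM$ and $\bD$ have finite
order, every element of this group is a word. We use
$A=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, which satisfies
$A\mathbf e_\pm=\phi^{\pm2}\mathbf e_\pm$.

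We represent the program's point $(x,y)$ by
$(u,v)=ax\,\mathbf e_++by\,\mathbf e_-$, where the nonzero scales $a,b$ do not
depend on the input. Initially $a=b=16^{-r_0}$. A scaling needs no letters,
since we can just divide $a,b$ by $\alpha,\beta$. A turn is realized by
$(u,v)\mapsto(-v,u)$ and exchanges the scales. Applying $\pm A^j$ changes only
the scales and preserves $ab$.

\step{Marked Times.}
The ratio $\ln16/\ln\phi^2$ is irrational. A bounded number of copies of
$\bC^8$, followed by some $\pm A^j$, therefore brings $a$ within $10^{-5}$ of
$1$. We then mark the prefix. At this point $u=ax-\phi by$.

Throughout the simulation, $|ab|$ is within a factor $2^{\poly(\nu)}$ of
$16^{-2r_0}$. Thus $|b|\le16^{-2r_0}2^{\poly(\nu)}$ whenever $a$ has constant
order. Until we choose $r_0$, all polynomial bounds are independent of it.

\step{Shears.}
First use $\pm A^j$ to bring $a$ into $[1/100,3/100]$. For $|x|\le11$, the number
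$\omega=e^{-ax}$ satisfies $|\omega-1|\le0.4$. The function
$\omega^{-\phi}f(-\ln\omega/a)$ is analytic and bounded by $2^{\poly(\nu)}$ on
the disk $|\omega-1|\le0.8$. For any $\delta=2^{-\poly(\nu)}$, truncating its
Taylor series gives
\[
 \Bigl|f(x)-\sum_{j=0}^J\alpha_je^{-(j+\phi)ax}\Bigr|\le\delta\qquad(|x|\le11),
\]
with $J\le\poly(\nu)$ and $|\alpha_j|\le2^{\poly(\nu)}$. By discarding tiny
terms, we may assume that each nonzero $|\alpha_j|$ is at least
$2^{-\poly(\nu)}$.

We add these terms to $y$ one at a time. The map $G_\theta=\bM^4\circ\bN_\theta$
adds $\ln(1-\theta e^{-u-v})$ to $v$. Let $B$ be one of
\[
 \begin{pmatrix}1&0\\j-1&1\end{pmatrix},\qquad
 \begin{pmatrix}0&-1\\1&2\end{pmatrix}\begin{pmatrix}1&0\\j-1&1\end{pmatrix}.
\]
Then $B^{-1}\circ G_\theta\circ B$ adds $\ln(1-\theta e^{-ju-v})\,\mathbf d$ to
$(u,v)$, where $\mathbf d=(0,1)$ or $\mathbf d=(1,1-j)$, respectively. The
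$\mathbf e_-$-coordinate $d_-$ of $\mathbf d$ is $1/(1+\phi^2)$ in the first
case and $(1-j-\phi)/(1+\phi^2)$ in the second. These have opposite signs, so we
can choose $B$ to make $\theta=-b\alpha_j/d_-$ positive.

We have $ju+v=(j+\phi)ax+(1-j\phi)by$. Expanding the logarithm shows that this
map adds $\alpha_je^{-(j+\phi)ax}$ to $y$ and leaves $x$ unchanged, both up to an
error $|b|2^{\poly(\nu)}$.

\step{Choice of Precision.}
Each operation is simulated with error $\delta+16^{-2r_0}2^{\poly(\nu)}$, and
is $2^{\poly(\nu)}$-Lipschitz on $[-11,11]^2$. Choose first $\delta$ and then
$r_0$ so that the accumulated error stays below $10^{-4}$. A sufficiently large
polynomial $r_0$ also ensures $\theta\le1$ and $\theta e^{-ju-v}\le1/4$ in every
shear, and $|\phi by|\le10^{-4}$ at every mark. With this choice, the word has
polynomial length and every $\theta$ is at least $2^{-\poly(\nu)}$.

While a power of $A$ is applied, each eigen-coordinate moves monotonically
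between two bounded values. The matrices $B^{\pm1}$ are words of length
$O(J+1)$ whose prefixes have norm $O(J+1)$. The whole trajectory therefore has
polynomial norm, and a polynomial $Q$ suffices.
\end{proof}

\subsection{Sharp Thresholds}

A single bounded polynomial of polynomial degree cannot resolve exponentially
small differences. We build a sharp threshold as a telescoping sum over scales.

\begin{lemma}\label{lem:sharp}
Let $1\le k\le\poly(\nu)$ and $\delta=2^{-\poly(\nu)}$. There is a function
$\sigma:\mathbb R\to[0,1]$ with $\sigma\le\delta$ on $(-\infty,-1/16]$ and
$\sigma\ge1-\delta$ on $[1/16,\infty)$ that has the following property. For each
$|\alpha|\le1$, some program bounded on $[-1/2,1/2]\times[-1,1]$ computes
$(x,y+\alpha\sigma(2^kx))$ within $\delta$ on that rectangle.
\end{lemma}
\begin{proof}
Bernstein polynomials of indicator functions give polynomials
$\sigma_0,\chi:[-2,2]\to[0,1]$ of degree $d$ with the following properties, where
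$\eta=2^{-\Theta(d)}$ by Hoeffding's inequality.
\begin{itemize}
\item $\sigma_0(x)$ is within $\eta$ of $\mathbf 1[x>0]$ for $|x|\ge1/16$.
\item $\chi(x)\ge1-\eta$ for $|x|\le1/8$, and $\chi(x)\le\eta$ for $|x|\ge1/4$.
\end{itemize}
By Markov's inequality for polynomials, their first two derivatives are
$d^{O(1)}$, and $|\chi'|=O(d^2\eta)$ on $[-1/8,1/8]$. Call a quantity
\emph{negligible} if it is at most $\eta d^{O(k)}$ in absolute value. For a
suitable $d=\poly(\nu)$, all negligible quantities below are smaller than
$\delta$.

Put $\sigma=\sigma_0\circ\clip_{[-2,2]}$, $\psi(x)=\sigma_0(2x)-\sigma_0(x)$,
and $f(x)=x(1+\chi(x))$. On $[-1,1]$ we have
$|x|\le|f(x)|\le\max\{1/2,(1+\eta)|x|\}$. Write $f^j$ for the $j$th iterate. For
$|x|\le0.6$ and $0\le j<k$, up to a negligible error,
\begin{equation}\label{eq:scale}
 2^{-j}(f^j)'(x)\,\psi(f^j(x))=\sigma(2^{j+1}x)-\sigma(2^jx).
\end{equation}
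Indeed, if $|2^jx|\le1/8$, then $f^j(x)$ and $(f^j)'(x)$ are negligibly close to
$2^jx$ and $2^j$. Otherwise $1/16\le|f^j(x)|\le1$, and both sides are negligible.

The H\'enon map $h(x,y)=(f(x)+\eta y,-x)$ is a program with Jacobian determinant
$\eta$. Write $h^j=(X,Y)$. On the rectangle $[-0.6,0.6]\times[-3,3]$, induction
on $j$ shows that $X-f^j(x)$, $\partial_xX-(f^j)'(x)$, and $\partial_yX$ are
negligible.

Consider the program that applies $h^j$, adds $\alpha2^{-j}\eta^j\psi(X)$ to
$Y$, and applies $h^{-j}$. By the formula for the inverse of a $2\times2$
Jacobian, it is the time-one flow of the vector field
\[
 \alpha2^{-j}\psi(X)\,(-\partial_yX,\ \partial_xX).
\]
While the flow stays in the rectangle, \eqref{eq:scale} shows that this field
is $(0,\alpha(\sigma(2^{j+1}x)-\sigma(2^jx)))$ up to a negligible error.

Apply the shear by $\alpha\sigma_0$, followed by these programs for
$j=0,\dots,k-1$. The increments telescope to $\alpha\sigma(2^kx)$. Along each
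flow, $x$ moves negligibly and $|y|\le2+o(1)$, so the flow does stay in the
rectangle. The points visited while applying $h^{-j}$ are those on the forward
$h$-trajectory of the flow's endpoint. Hence the program is bounded.
\end{proof}

\subsection{Evaluating Circuits}

\begin{proof}[Proof of Proposition~\ref{prop:word}]
Fix $i$ and $j$. We first describe a computation on two real registers
$(X,Y)$, initially equal to $X^j$. View each integer part as a stack of bits of
known polynomial height, with the most significant bit on top. Leading zeros
are allowed.

\step{Stack Moves.}
Let the current heights be $h_X$ and $h_Y$. A \emph{move} removes the top $a$
bits of $X$ and pushes their image under an injection
$\iota:\{0,1\}^a\to\{0,1\}^{a'}$ onto $Y$, where $a,a'\le3$. It consists of the
two updates
\[
 Y\leftarrow Y+2^{h_Y}\iota\bigl(\lfloor X/2^{h_X-a}\rfloor\bigr),\qquad
 X\leftarrow X-2^{h_X-a}\iota^{-1}\bigl(\lfloor Y/2^{h_Y}\rfloor\bigr),
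\]
where $\iota^{-1}$ is extended by zero. Moves from $Y$ to $X$ are symmetric.
Moves can transfer a bit, exchange adjacent bits, duplicate a bit, and append
the NAND of two bits. A fixed list of polynomially many moves therefore leaves
$\lambda_i(q^j)$ on top of $X$.

Each update adds to one register a constant and at most seven multiples of
threshold functions of the other register. The thresholds and multipliers are
integers of absolute value at most $2^{\poly(\nu)}$. In particular, the
fractional parts never change.

\step{A Bounded Program.}
Choose $k=\poly(\nu)$ so that $10^{-5}2^k$ exceeds the largest possible initial
register plus the sum of the absolute values of all these constants,
thresholds, and multipliers. Use one $k$ for all ten pairs $(i,j)$. Store the
registers as $(x,y)=2^{-k}(X,Y)$. Implement each threshold by translations,
turns, and Lemma~\ref{lem:sharp} with $\delta=2^{-3k}$.

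Since $0\le\sigma\le1$, we have $|x|,|y|\le10^{-4}$ between threshold steps for
every $\xi$, whether or not $j$ is good. If $j$ is good, induction shows that
both registers stay within $o(1)$ of their exact values. This uses the fact that
the exact values are at distance at least $1/10>1/16$ from every threshold.

Finally, use one more threshold to add $\ln2$ times the top bit of $X$ to $y$.
Apply three turns to bring $y$ into the first coordinate, and mark this time.
The marked value is within $2\cdot10^{-4}$ of the interval $[0,\ln2]$. If $j$ is
good, it is within $2\cdot10^{-4}$ of $\lambda_i(q^j)\ln2$.

\step{Combining the Ten Evaluations.}
Take as input the point $(x,y)$ defined by
\[
 x\mathbf e_++y\mathbf e_-=16^{-k-\nu}(\xi_1-\xi_2,\xi_2).
\]
A fixed invertible linear map, a scaling, and a translation send it to
$2^{-k}X^j$, through points of $[-1,1]^2$. For each pair $(i,j)$, run this
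preparation and the program above, and then run the exact inverse of both. The
inverse retraces the same points, up to turns, so it is bounded and restores
the input exactly.

Apply Lemma~\ref{lem:simulate} to the concatenation of these ten programs, and
put $r=r_0+k+\nu$. This gives property (i). Exponentiating the marked values
gives property (ii).
\end{proof}

\end{document}
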